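\documentclass[11pt,leqno]{article}
\usepackage{fullpage,amssymb,amsmath}
\title{Classification of irreducible rigid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\F{\mathbb{F}}
\def\g{\mathfrak{g}}
\def\a{\mathfrak{a}}
\def\h{\mathfrak{h}}
\def\s{\mathfrak{s}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\fl{\mathfrak{l}}
\def\e{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Rigid algebras, in the sense of Cantarini and Kac, include Lie, Jordan and
associative algebras and, more generally, Kantor's conservative algebras.
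Cantarini and Kac classified the simple ones whose product is commutative or
anti-commutative. We remove this assumption for finite-dimensional algebras.
We classify all rigid algebras without proper left ideals. Besides the simple
Lie algebras, the list consists of explicit families attached to the
prehomogeneous spaces of Sato and Kimura, eight further series, and thirty
exceptional algebras. We also describe all simple rigid algebras in terms of
prehomogeneous spaces, and show that when left ideals are allowed the
classification is wild, already for conservative algebras.
\end{abstract}

\section*{Introduction}

Three classical theorems describe simple finite-dimensional algebras over an
algebraically closed field $\F$ of characteristic $0$. The Killing--Cartan
theorem gives the Lie algebras $sl_n$, $so_n$, $sp_{2n}$ and five exceptional
ones. Wedderburn's theorem gives the matrix algebras. Albert's theorem gives
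four series of Jordan algebras and one exceptional algebra.

Kantor \cite{Ka1} found a property shared by these three classes. Let $A$ be an
algebra with product $\mu$, and let $L_x=\mu(x,\cdot)$. The Lie algebra $gl(A)$
acts on the space of all products on $A$. The algebra is {\em conservative} if
the span of the products $L_x\mu$ is stable under all the $L_y$. Cantarini and
Kac \cite{CK} introduced a wider class. Let $Str(A)$ be the Lie algebra generated
by the $L_x$, and let $R(A)$ be the $Str(A)$-module generated by $\mu$. The
algebra is {\em rigid} if
\begin{equation}\label{rigid}
R(A)=Str(A)\mu+\F\mu .
\end{equation}

Neither definition requires any symmetry of the product, but the known
classifications require a further hypothesis. Kantor \cite{Ka1}, \cite{Ka2}
treated conservative algebras of the second order, which are tied to gradings of
finite-dimensional simple Lie algebras. He also constructed a universal
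conservative algebra \cite{Ka3}; see \cite{KPP} for the super case. In
\cite{CK} the simple linearly compact rigid superalgebras are classified when
the product is commutative or anti-commutative. Among finite-dimensional algebras
with zero odd part this gives the Lie algebras, the Jordan algebras and one
$2$-dimensional algebra $JS_{0,2}$. Classifications in small dimension can be
found in \cite{AKK}.

In this paper we consider arbitrary products. We call an algebra {\em
irreducible} if its product is non-zero and it has no left ideals other than $0$
and itself. This means that $Str(A)$ is non-zero and acts irreducibly on $A$.
For commutative and anti-commutative algebras it is the same as simplicity.

Our starting point is that (\ref{rigid}) makes $R(A)$ a prehomogeneous vector
space, and that $A$ can be rebuilt from this space. Let $\s\subset gl(U)$ be a
semisimple Lie algebra acting irreducibly on $U$, and let $u\in U$ satisfy
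$\s u+\F u=U$. All such modules were found by Sato and Kimura \cite{SK}. They
carry two kinds of algebras.

First, let $\Phi:End\,U=U\otimes U^*\to\s\oplus\F1$ be a non-zero homomorphism of
$\s$-modules whose image contains $\s$. We denote by $A(U,\Phi)$ the space $U^*$
with the product
\begin{equation}\label{prodA}
x\circ y=\Phi(u\otimes x)\,y .
\end{equation}
Second, let $\s$ be simple and let $V\not\cong U^*$ be an irreducible submodule
of $Hom(U,\s)$. We denote by $B(U,V)$ the space $V$ with the product
\begin{equation}\label{prodB}
x\circ y=x(u)\,y .
\end{equation}
Our main result is

\begin{theorem}\label{01}
A finite-dimensional algebra is rigid and irreducible if and only if it is
isomorphic to one of the following:
\begin{itemize}
\item[(a)] a simple Lie algebra;
\item[(b)] an algebra $A(U,\Phi)$, where $(U,\Phi)$ is not one of the degenerate
pairs listed in Example \ref{exA};
\item[(c)] an algebra $B(U,V)$ from one of the eight series, or one of the thirty
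exceptional algebras, listed in Table 1.
\end{itemize}
\end{theorem}

The simple Jordan algebras are special members of the families (b), and
$JS_{0,2}$ is the smallest algebra in (c). The largest exceptional algebra has
dimension $6480$ and structural Lie algebra $E_7$. Every irreducible
prehomogeneous module outside a short explicit list occurs in (b).

Our second result concerns simple algebras which may have left ideals. It shows
that no list of the above kind exists for them.

\begin{theorem}\label{02}
\begin{itemize}
\item[(a)] The isomorphism classes of finite-dimensional simple rigid algebras
which are not Lie algebras correspond bijectively to the isomorphism classes of
admissible triples (Definition \ref{adm}) satisfying (\ref{simple}).
\item[(b)] For a finite-dimensional unital commutative associative algebra
$C\neq0$, let $A_C$ be the space $End_\F\,C$ with the product
$(x\circ y)(r)=y(x(1)r)$. Then $A_C$ is simple and conservative, and
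$A_C\cong A_{C'}$ if and only if $C\cong C'$.
\end{itemize}
\end{theorem}

The classification of commutative associative algebras contains that of pairs of
matrices up to conjugation \cite{BLS}. Hence the classification of simple
conservative algebras is wild. The irreducible conservative algebras are
determined in Corollary \ref{cons}.

The proofs go as follows. The Tits--Kantor--Koecher construction used in
\cite{CK} depends on the symmetry of the product. We replace it by an embedding
of $A$ into $Hom(R(A),Str(A))$, which adapts Kantor's embedding theorem
\cite{Ka3} to rigid algebras. The main step is to prove that if $A$ is
irreducible, then the module $R(A)$ is irreducible as well (Proposition
\ref{irr}). This uses dimension estimates in the spirit of \cite{SK}, together
with the fact that the $L_x$ generate $Str(A)$. It then remains to decide when
the left multiplications of (\ref{prodA}) and (\ref{prodB}) generate the whole
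Lie algebra from which they were built. When $\Phi$ is a moment map, the
underlying data are those used by Rubenthaler \cite{R} and Sasano \cite{Sa} to
embed prehomogeneous spaces into graded Lie algebras.

We do not obtain a classification of superalgebras, or of infinite-dimensional
algebras, with an arbitrary product. From now on all vector spaces are
finite-dimensional over the algebraically closed field $\F$ of characteristic
$0$. Results quoted for $\mathbb C$ carry over to $\F$ by the Lefschetz principle.

\section{Preliminaries on prehomogeneous modules}

Let $\s$ be a semisimple Lie algebra, $S$ the corresponding simply connected
group, and $U$ an $\s$-module. We denote by $c(U)$ the codimension of an
$S$-orbit of maximal dimension in $U$. It equals the transcendence degree of
$\F[U]^S$. Hence
$$c(U^*)=c(U),\qquad c(U\oplus U')\geq c(U)+c(U').$$
The module $U$ is called {\em prehomogeneous} if $\s u+\F u=U$ for some $u\in U$.
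This is equivalent to $c(U)\leq1$. Such vectors $u$ are called {\em generic}.
They form one open orbit of $S\times\F^\times$. The module is {\em regular} if
this orbit is affine or, equivalently, if the stabilizer of $u$ is reductive.

An irreducible module $P$ over a simple Lie algebra $\g$ will be called {\em
standard} if the image of $\g$ is $sl(P)$, and {\em small} if
$1<\dim P<\dim\g$. The following lists are given up to automorphisms of $\g$ and
isomorphisms in low rank.

\begin{theorem}[\cite{AVE}, \cite{SK}]\label{lists}
Let $\g$ be a simple Lie algebra.
\begin{itemize}
\item[(a)] The small modules are:
\begin{itemize}
\item[] $sl_n$: $\F^n$, $S^2\F^n$ $(n\geq3)$, $\Lambda^2\F^n$ $(n\geq4)$,
$\Lambda^3\F^n$ $(n=6,7,8)$;
\item[] $sp_{2n}$: $\F^{2n}$, $\Lambda^2_0\F^{2n}$, and $\Lambda^3_0\F^6$ for $n=3$;
\item[] $so_n$: $\F^n$, and the spin or half-spin modules for $n\leq14$;
\item[] $G_2$, $F_4$, $E_6$, $E_7$: the modules of dimension $7$, $26$, $27$, $56$.
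\end{itemize}
\item[(b)] The non-trivial irreducible prehomogeneous modules are the
$sl_2$-modules $S^2\F^2$, $S^3\F^2$ and all small modules except
$\Lambda^2_0\F^{2n}$ $(n\geq3)$, the spin module of $so_{13}$, and the
$26$-dimensional module of $F_4$.
\item[(c)] The irreducible modules with $c(P)=0$ are the standard ones, $\F^{2n}$
over $sp_{2n}$, $\Lambda^2\F^{2m+1}$, and the half-spin module of $so_{10}$. For
$\F^{2n}$ over $sp_{2n}$ and for the half-spin module, $c(P\oplus P)=1$.
\end{itemize}
\end{theorem}

In the four cases of (c), every vector is killed by the nilradical of a proper
parabolic subalgebra. It suffices to see this for a generic vector. In the first
two cases it is a highest weight vector. In the last two its stabilizer is
$sp_{2m}\ltimes\n$, resp.\ $spin_7\ltimes\n$, where $\n$ is the nilradical of the
stabilizer of a hyperplane in $\F^{2m+1}$, resp.\ of an isotropic line in
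$\F^{10}$ \cite{SK}.

\begin{remark}\label{SKlist}\em
To make Theorem \ref{01}(b) explicit we recall the full list of \cite{SK}. If $M$
is an $\s'$-module of dimension $m>n\geq1$, {\em castling} replaces the
$\s'\oplus sl_n$-module $M\otimes\F^n$ by the $\s'\oplus sl_{m-n}$-module
$M^*\otimes\F^{m-n}$. It preserves prehomogeneity and regularity. The irreducible
prehomogeneous modules are those obtained by castlings from:
\begin{itemize}
\item[(i)] the modules of Theorem \ref{lists}(b), and the $sp_{2n}\oplus sl_2$-modules
$\F^{2n}\otimes S^2\F^2$;
\item[(ii)] $M\otimes\F^n$, where $M$ is any irreducible module of dimension $\leq n$,
or the defining module of an orthogonal or symplectic Lie algebra;
\item[(iii)] $M\otimes\F^2$, where $M$ is $S^2\F^3$, $\Lambda^2\F^6$,
$\Lambda^2\F^{2m+1}$, $\F^3\otimes\F^3$, the spin module of $so_7$, the half-spin
module of $so_{10}$, or the smallest module of $G_2$ or $E_6$;
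\item[(iv)] $\Lambda^2\F^5\otimes\F^4$, and $M\otimes\F^3$, where $M$ is
$\Lambda^2\F^5$, the spin module of $so_7$, or the half-spin module of $so_{10}$.
\end{itemize}
\end{remark}

For the rest of this section $\g$ is simple and $P$ is an irreducible $\g$-module
with highest weight $\lambda$. The following facts are well known \cite{PRV}. The
multiplicity of $P$ in $P\otimes\g$ is the number of fundamental weights which
occur in $\lambda$. Every other irreducible summand occurs once, and has highest
weight $\lambda+\alpha$ for a root $\alpha$. We call these other summands the
{\em neighbours} of $P$. This relation is symmetric, and neighbours have the same
central character.

In all cases of Theorem \ref{lists}, $\lambda$ is a multiple of a fundamental
weight. Then every module homomorphism $P\otimes P^*\to\g$ is a multiple of the
moment map $m$, defined in terms of the Killing form by
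$(T\,|\,m(v\otimes x))=\langle x,Tv\rangle$. For a subspace $E\subset P$ we have
\begin{equation}\label{moment}
m(E\otimes P^*)=\{T\in\g~|~TE=0\}^\perp .
\end{equation}

\begin{lemma}\label{dims}
\begin{itemize}
\item[(a)] Let $P$ be non-trivial and non-standard, of dimension $d$. Then
$\dim\g\leq d(d+1)/2$, and the direct sum of $n$ copies of $P$ satisfies
$c(P^n)\geq n(n-1)/2$ for $3\leq n\leq d$.
\item[(b)] If $W$ is a neighbour of $P$, then $\dim P+\dim W\geq\dim\g+1$.
\item[(c)] If $W\not\cong W'$ are irreducible and have the same central character,
then $c(W\oplus W')\geq2$.
\end{itemize}
\end{lemma}
{\bf Proof.} (a) If $P$ is self-dual, $\g$ lies in $so(P)$ or $sp(P)$. This gives
the first inequality. The scalar products of $n\leq d$ vectors give the second. If
$P$ is not self-dual, Theorem \ref{lists}(a) shows that $\dim\g\leq3d-3$. Now
$3d-3\leq d(d+1)/2$, and for $3\leq n\leq d$ we get
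$c(P^n)\geq(n-3)d+3\geq n^2-3n+3\geq n(n-1)/2$.

By Theorem \ref{lists}(a), the pairs of non-isomorphic small modules with the same
central character are, up to automorphisms,
\begin{equation}\label{pairs}
(\Lambda^2\F^n,S^2\F^n)~~(n\geq3),\qquad (S^2\F^4,(S^2\F^4)^*),\qquad
(\F^6,\Lambda^3_0\F^6)~\mbox{over}~sp_6 .
\end{equation}

(b) The only neighbour of the trivial module is the adjoint module. So we may
assume that both modules are small. The inequality holds for the first two pairs
in (\ref{pairs}). The modules in the third pair are not neighbours, since
$\F^6\otimes sp_6$ has summands of dimensions $6$, $56$, $64$.

(c) Suppose that $c(W\oplus W')\leq1$. We may assume $c(W)=0$. By Theorem
\ref{lists}(c), $W$ is small with non-trivial central character. Since
$\dim W+\dim W'\leq\dim\g+1$, the module $W'$ is small too. So we have the first or
the third pair of (\ref{pairs}). On $\Lambda^2\F^n\oplus S^2\F^n$ the invariants
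$\det\sigma$ and $\det(\sigma+\beta)$ of a pair $(\beta,\sigma)$ are algebraically
independent. On $\F^6\oplus\Lambda^3_0\F^6$ we have the invariant of the second
summand and the invariant $(v,w)\mapsto(m(v\otimes v)\,|\,m(w\otimes w))$, which
depends on $v$. In both cases $c\geq2$. \hfill$\Box$

\begin{lemma}\label{gen}
Let $d=\dim P>1$, let $\varphi:P\otimes P^*\to\g$ be a non-zero module
homomorphism, and let $E\subset P$ be a subspace of dimension $e\geq1$.
\begin{itemize}
\item[(a)] If $P$ is standard and $e<d$, or if $c(P)=0$ and $e=1$, then
$\varphi(E\otimes P^*)$ lies in a proper subalgebra of $\g$.
\item[(b)] In all other cases $\varphi(E\otimes P^*)$ generates $\g$, provided that
the orbit of $E$ in the Grassmannian is open.
\end{itemize}
\end{lemma}
{\bf Proof.} (a) Here $\varphi$ is a multiple of $m$, and $E$ is killed by the
nilradical $\n$ of a proper parabolic subalgebra $\p$. By (\ref{moment}),
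$\varphi(E\otimes P^*)\subset\n^\perp=\p$.

(b) This is clear for $e=d$, so let $e<d$. If $e=1$ or $e=d-1$, then $P$ is
prehomogeneous. Otherwise $4\leq2(d-2)\leq e(d-e)\leq\dim\g$, so $P$ is small. In
both cases we may take $\varphi=m$.

Suppose that $m(E\otimes P^*)$ lies in a maximal subalgebra $\q$. Then
$\q^\perp E=0$ by (\ref{moment}). By Morozov's theorem $\q$ is semisimple or
parabolic. If it is semisimple, then $\g=\q\oplus\q^\perp$, and
$\q^\perp+[\q^\perp,\q^\perp]$ is a non-zero ideal killing $E$. This is impossible.

So $\q^\perp$ is the nilradical of a parabolic subalgebra. The vectors it kills
form the top eigenspace of the grading element of $\q$, with a positive eigenvalue.
Hence every invariant of $P^e$ without constant term vanishes on $E^e$. The
translates of $E^e$ are dense, so $c(P^e)=0$. As we are not in case (a), $P$ is
non-standard and $e\geq2$. By Theorem \ref{lists}(c), $P=\Lambda^2\F^{2m+1}$ with
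$m\geq2$. The subspace killed by $\q^\perp$ then either consists of decomposable
bivectors or equals $\Lambda^2$ of a proper subspace. Neither kind of subspace
contains a general pair of bivectors. \hfill$\Box$

\begin{lemma}\label{psi}
If $\psi:\g\to End\,P$ is a non-zero module homomorphism, then $\psi(\g)$ acts
irreducibly on $P$.
\end{lemma}
{\bf Proof.} Let $\cal A$ be the unital associative algebra generated by
$\psi(\g)$. It is normalized by the connected group of $\g$. Its radical maps $P$
onto a proper $\g$-submodule, hence is zero. The $\cal A$-isotypic components of
$P$ are $\g$-submodules, so there is only one. Thus $P=P'\otimes P''$ and
${\cal A}=End\,P'\otimes1$. Since $\g$ normalizes $\cal A$, this is a tensor
product of $\g$-modules, and $P'$ is non-trivial. If $\dim P''>1$, then both
$End\,P'$ and $End\,P''$ contain the trivial and the adjoint module. This gives
$\dim End_\g P\geq2$, which is false. \hfill$\Box$

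\section{Rigid algebras and admissible triples}

Let $A$ be an algebra with product $\mu$. The action of $T\in gl(A)$ on a product
$\nu$ is
$$(T\nu)(x,y)=T\nu(x,y)-\nu(Tx,y)-\nu(x,Ty).$$
As in \cite{CK}, we call $Str(A)$ the {\em structural Lie algebra} and $R(A)$ the
{\em space of related products}. The left ideals of $A$ are its
$Str(A)$-submodules. The products $\nu$ such that $\nu(x,\cdot)\in Str(A)$ for all
$x$ form a $Str(A)$-module containing $\mu$. Hence
\begin{equation}\label{RinHom}
R(A)\subset A^*\otimes Str(A).
\end{equation}
If $A$ is conservative, the operators $T$ with $T\mu\in\{L_x\mu~|~x\in A\}$ form a
Lie algebra containing all $L_x$. So conservative algebras are rigid.

For a vector space $U$ let $K(U)=Hom(U,gl(U))$. The Lie algebra $gl(U)$ acts on
$K(U)$ by
\begin{equation}\label{act}
(Tx)(w)=[T,x(w)]-x(Tw).
\end{equation}
For $u\in U$, the space $K(U)$ with the product $x\circ y=x(u)\,y$ is Kantor's
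universal algebra \cite{Ka3}. For subspaces $V\subset K(U)$ and $U'\subset U$ we
write $V(U')$ for the span of all $x(w)$ with $x\in V$, $w\in U'$.

\begin{definition}\label{adm}
An admissible triple $(U,u,V)$ consists of a vector space $U$, a vector $u\in U$
and a non-zero subspace $V\subset K(U)$, such that the Lie algebra
$\g\subset gl(U)$ generated by $V(u)$ has the following properties:
\begin{gather}
V~\mbox{is a faithful $\g$-submodule of}~K(U);\label{a}\\
U=\g u+\F u;\label{b}\\
V(w)\neq0~\mbox{for every non-zero}~w\in U.\label{c}
\end{gather}
We denote by $J(U,u,V)$ the space $V$ with the product $x\circ y=x(u)\,y$.
\end{definition}

It follows from (\ref{act}) and (\ref{b}) that $V(U)=\g$. In the same way, for
every submodule $I\subset V$ the space $I(U)$ is the ideal of $\g$ generated by
$I(u)$.

\begin{proposition}\label{J}
Let $(U,u,V)$ be an admissible triple and let $A=J(U,u,V)$.
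\begin{itemize}
\item[(a)] $A$ is rigid, $Str(A)\cong\g$ and $R(A)\cong U$. It is not a Lie algebra.
\item[(b)] $A$ is conservative if and only if $V(u)u$ is a $\g$-submodule of $U$.
\item[(c)] $A$ is simple if and only if
\begin{equation}\label{simple}
\g V=V,~\mbox{and}~V(\a U)\not\subset\a~\mbox{for every ideal $\a$ of $\g$ with}~
0\neq\a\neq\g .
\end{equation}
\end{itemize}
\end{proposition}
{\bf Proof.} By (\ref{a}), $Str(A)\cong\g$. For $w\in U$ let
$\mu_w(x,y)=x(w)\,y$, so that $\mu=\mu_u$. By (\ref{act}), $T\mu_w=\mu_{Tw}$ for
$T\in\g$. The map $w\mapsto\mu_w$ is injective by (\ref{a}) and (\ref{c}). By
(\ref{b}) its image is $R(A)$, and $A$ is rigid. Since $\g\neq0$, we have
$\g u\neq0$. So some $L_x$ is not a derivation, and $A$ is not a Lie algebra. This
proves (a) and (b).

Assume (\ref{simple}), and let $I\neq0$ be an ideal of $A$. Then $I$ is a
submodule and $\a=I(U)\neq0$. The set $\{T\in\g~|~TV\subset I\}$ is an ideal of
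$\g$ containing $I(u)$, so $\a V\subset I$. By (\ref{act}), $V(\a U)\subset\a$.
Hence $\a=\g$ and $I\supset\g V=V$.

Conversely, let $A$ be simple. Then $\g V\supset A\circ A=V$. Let $\a$ be an ideal
of $\g$ with $V(\a U)\subset\a$, and let $I=\{x\in V~|~x(U)\subset\a\}$. By
(\ref{act}), $I$ is a submodule containing $\a V$. Hence it is an ideal of $A$. If
$I=V$, then $\a=\g$. If $I=0$, then $\a V=0$, so $\a=0$. \hfill$\Box$

\begin{theorem}\label{TKK}
A simple rigid algebra which is not a Lie algebra is isomorphic to $J(U,u,V)$ for
an admissible triple, which is unique up to isomorphism.
\end{theorem}
{\bf Proof.} Let $\g=Str(A)$, $U=R(A)$, $u=\mu$, and let $\rho:\g\to gl(U)$ be the
action. Using (\ref{RinHom}), define
$$\iota:A\to K(U),\qquad\iota(x)(\nu)=\rho(\nu(x,\cdot)).$$
We have $[T,\nu(x,\cdot)]-(T\nu)(x,\cdot)=\nu(Tx,\cdot)$. Therefore
$\iota(Tx)=\rho(T)\iota(x)$ for $T\in\g$. Since $\iota(x)(u)=\rho(L_x)$, the map
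$\iota$ is a homomorphism from $A$ to Kantor's algebra.

Suppose that $\iota=0$. Then all $L_x$ are derivations, so $A$ is a Leibniz
algebra. The squares of its elements span an ideal $I$ with $IA=0$. By simplicity
$I=0$, and $A$ is a Lie algebra, contrary to our assumption.

So $\iota$ is injective. The kernel of $\rho$ kills $\iota(A)$, hence is zero. It
follows that $(U,u,\iota(A))$ is admissible and that $A\cong J(U,u,\iota(A))$.
This triple is attached to $A$ canonically. When $A=J(U',u',V')$, the map
$w\mapsto\mu_w$ identifies it with $(U',u',V')$. This proves uniqueness.
\hfill$\Box$

\section{Examples of rigid algebras}

\begin{example}\label{full}\em
Let $\g\subset gl(U)$ be any Lie algebra which contains the identity and satisfies
$\g u=U\neq0$. Let $V=Hom(U,\g)$. Then $V(w)=\g$ for all $w\neq0$. The identity
acts on $V$ as $-1$, so $\g V=V$. If $T\in\g$ kills $V$, then
$x(Tw)=[T,x(w)]$ for all $x\in V$ and $w\in U$. Taking $x$ with values in $\F1$,
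we get $T=0$. So $(U,u,V)$ is admissible, and it satisfies (\ref{simple}). Since
$V(u)u=U$, the algebra $J(U,u,V)$ is simple and conservative. For $\g=gl(U)$ it is
Kantor's algebra.
\end{example}

\begin{example}\label{exA}\em
Let $U=U_1\otimes\dots\otimes U_k$ be an irreducible prehomogeneous module over
$\s=\g_1\oplus\dots\oplus\g_k$, where the $\g_i$ are simple and the $U_i$ are
non-trivial. We allow $k=0$, in which case $U=\F$. The maps $\Phi$ of the
introduction are the non-zero maps
\begin{equation}\label{Phi}
\Phi(X)=c_0\,tr(X)\,1+\sum_{i=1}^k\varphi_i(tr_iX).
\end{equation}
Here $c_0\in\F$, $tr_i:End\,U\to End\,U_i$ is the partial trace, and each
$\varphi_i:End\,U_i\to\g_i$ is a non-zero module homomorphism. Rescaling $\Phi$ or
changing the generic vector $u$ gives an isomorphic algebra $A(U,\Phi)$. If the
highest weight of each $U_i$ is a multiple of a fundamental weight, then
$\varphi_i=c_im$, and we get a family with $k$ parameters
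$(c_0:c_1:\dots:c_k)$.

For instance, let $\s=sl_d\oplus sl_d$ and $U=\F^d\otimes\F^d$. Then $A(U,\Phi)$
is the space of $d\times d$ matrices with the product
\begin{equation}\label{mat}
x\circ y=a\,xy+b\,yx+c\,tr(x)\,y,\qquad ab\neq0 .
\end{equation}

We call the pair $(U,\Phi)$ {\em degenerate} in the following three cases:
\begin{itemize}
\item[(D1)] some $U_i$ is standard and $(\dim U_i)^2>\dim U$;
\item[(D2)] $k=1$, and $U$ is $\F^{2n}$ over $sp_{2n}$, or $\Lambda^2\F^{2m+1}$, or
the half-spin module of $so_{10}$;
\item[(D3)] $A(U,\Phi)$ is given by (\ref{mat}) with $a+b=0$.
\end{itemize}
\end{example}

\begin{example}\label{exB}\em
Let $\g$ be simple and let $U$ be a module from Theorem \ref{lists}(b), with
highest weight $\lambda$. An irreducible submodule $V\not\cong U^*$ of $Hom(U,\g)$
is dual to a neighbour of $U$. So it is determined by the root $\alpha$ for which
$V^*$ has highest weight $\lambda+\alpha$. Table 1 lists the algebras $B(U,V)$ of
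Theorem \ref{01}. There $\theta$ is the highest root, and $\e_i$ is the usual
notation for weights of classical Lie algebras. For the exceptional algebras the
dimension is given in brackets.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$\g$ & $U$ & $\alpha$\\
\hline
$sl_n$, $n\geq2$ & $\F^n$ & $\theta$\\
$sl_n$, $n\geq2$ & $S^2\F^n$ & $\theta$;~~$\e_2-\e_n$ if $n\geq3$\\
$sl_n$, $n\geq5$ & $\Lambda^2\F^n$ & $\theta$;~~$\e_3-\e_n$\\
$sp_{2n}$, $n\geq2$ & $\F^{2n}$ & $\theta$;~~$\e_1+\e_2$\\
$so_n$, $n\geq5$ & $\F^n$ & $\theta$\\
\hline
$sl_2$ & $S^3\F^2$ & $\theta$ [6];~~$-\theta$ [2]\\
$sl_6$ & $\Lambda^3\F^6$ & $\theta$ [540];~~$\e_1-\e_3$ [70]\\
$sl_7$ & $\Lambda^3\F^7$ & $\theta$ [1323];~~$\e_1-\e_3$ [112];~~$\e_4-\e_7$ [210]\\
$sl_8$ & $\Lambda^3\F^8$ & $\theta$ [2800];~~$\e_1-\e_3$ [168];~~$\e_4-\e_8$ [504]\\
$sp_6$ & $\Lambda^3_0\F^6$ & $\theta$ [216];~~$\e_1-\e_3$ [64]\\
$so_7$, $so_9$, $so_{11}$ & spin & $\theta$ [112, 432, 1408];~~$\e_1$ [48, 128, 320]\\
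$so_{10}$, $so_{12}$, $so_{14}$ & half-spin & $\theta$ [560, 1728, 4928];~~$\e_1-\e_{{\rm rk}\,\g}$ [144, 352, 832]\\
$G_2$ & $\F^7$ & $\theta$ [64];~~highest short root [27]\\
$E_6$ & $\F^{27}$ & $\theta$ [1728];~~highest root of $D_5$ [351]\\
$E_7$ & $\F^{56}$ & $\theta$ [6480];~~highest root of $E_6$ [912]\\
\hline
\end{tabular}

\smallskip
Table 1: the algebras $B(U,V)$
\end{center}

The standard decompositions of $U\otimes\g$, which can be checked by dimensions,
show that only a few neighbours are missing from the table. One is $\alpha=\e_4-\e_6$
for $\Lambda^3\F^6$, which the outer automorphism of $sl_6$ exchanges with
$\e_1-\e_3$. The others correspond to
\begin{equation}\label{omit}
\begin{array}{ll}
\g=sl_n,~U=\F^n,~V\subset Hom(\Lambda^2U,U); &
\g=so_n,~U=\F^n,~V\subset\Lambda^3\F^n;\\[2pt]
\g=sl_n,~U=S^2\F^n,~V=(\Lambda^2\F^n)^*; &
\g=sl_n,~U=\Lambda^2\F^n,~V=(S^2\F^n)^*.
\end{array}
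\end{equation}
\end{example}

\section{Irreducibility of the space of related products}

\begin{proposition}\label{irr}
If $A$ is an irreducible rigid algebra, then $R(A)$ is an irreducible
$Str(A)$-module.
\end{proposition}
{\bf Proof.} Let $\g=Str(A)$ and $U=R(A)$. Since $\g$ acts irreducibly on $A$, it
equals $\s$ or $\s\oplus\F1$, where $\s=\g_1\oplus\dots\oplus\g_k$ is semisimple
with simple ideals $\g_i$. If $k=0$ then $\dim A=\dim U=1$, so let $k\geq1$. Write
$$P=A^*=P_1\otimes\dots\otimes P_k,\qquad M_i=\bigotimes_{j\neq i}P_j,\qquad
d_i=\dim P_i\geq2,\qquad e_i=\dim M_i .$$
By (\ref{rigid}), $c(U)\leq1$.

By (\ref{RinHom}), $U\subset P\otimes\g$, and
$P\otimes\g_i=M_i\otimes(P_i\otimes\g_i)$. So an irreducible summand of $U$ is
either isomorphic to $P$, or equal to $M_i\otimes W$ for a neighbour $W$ of $P_i$.
A summand of the second kind occurs only once in $P\otimes\g$, and it lies in
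$P\otimes\g_i$. We call $i$ {\em twisted} if $U$ has such a summand, and we then
denote one such $W$ by $W_i$.

The $\g_i$-components of the operators $L_x$ generate $\g_i$. In particular $U$
has a non-zero projection to $P\otimes\g_i$. Hence, if some $i$ is untwisted, $P$
occurs in $U$.

Suppose that $i$ is untwisted and $c(P_i)=0$. Then $P_i$ occurs once in
$P_i\otimes\g_i$, and the projection of $\mu$ is an element of $M_i\otimes P_i$.
The $\g_i$-components of the $L_x$ therefore span $m(E\otimes P_i^*)$ for a
subspace $E\subset P_i$ with $\dim E\leq e_i$. By Lemma \ref{gen}(a), for untwisted
$i$ we obtain:
\begin{equation}\label{key}
\mbox{if $P_i$ is standard, then $d_i\leq e_i$;\qquad if $k=1$, then $c(P)\neq0$.}
\end{equation}

Let $\cal T$ be the set of twisted indices. Put
$\h=\bigoplus_{i\in\cal T}\g_i$ and $P_{\cal T}=\bigotimes_{i\in\cal T}P_i$, with
$P_\emptyset=\F$. Then
$$U=N\otimes\bigotimes_{i\notin\cal T}P_i$$
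for some $\h$-module $N$. Let $t=\dim N$. If $P$ occurs in $U$ and
${\cal T}\neq\emptyset$, Lemma \ref{dims}(b) gives
\begin{equation}\label{t}
t\geq\dim P_{\cal T}+\sum_{i\in\cal T}\dim W_i\geq\sum_{i\in\cal T}(d_i+\dim W_i)
\geq\dim\h+|{\cal T}|\geq4 .
\end{equation}
We now assume that $U$ is reducible and derive a contradiction.

\medskip
STEP 1. Suppose that all indices are twisted. If $k=1$, then $U$ has two
non-isomorphic summands with the same central character. This contradicts Lemma
\ref{dims}(c). If $k\geq2$ and $P$ occurs in $U$, then $\dim U\geq\dim\s+2$ by
(\ref{t}), which is impossible.

Let $k\geq2$, suppose that $P$ does not occur, and put $w_i=\dim W_i$. Then
$\dim U\geq\sum_iw_ie_i$. Reading indices modulo $k$, we have
$$w_ie_i=(w_i+d_{i+1}-1)+(e_i-d_{i+1})+(w_i-1)(e_i-1).$$
By Lemma \ref{dims}(b), the first brackets add up to at least $\dim\s$. Since
$\dim U\leq\dim\s+1$, the remaining terms add up to at most $1$. If $k\geq3$, then
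$e_i-d_{i+1}\geq2$. So $k=2$ and
$$(w_1-1)(d_2-1)+(w_2-1)(d_1-1)\leq1 .$$
We may assume $w_1=1$. Then $P_1$ is the adjoint module, so $d_1\geq3$ and
$w_2=1$. Thus $U\supset\g_1\oplus\g_2$, and $c(U)\geq2$, a contradiction.

\medskip
From now on the untwisted indices are $1,\dots,l$, with $l\geq1$. We number them
so that $d=d_1$ is maximal, and so that $P_1$ is standard if this can be arranged.
Put
$$q=d_2\cdots d_l,\qquad n=tq,\qquad r=\min(d,q),\qquad
\s'=\g_2\oplus\dots\oplus\g_l .$$
As $U$ is reducible and contains $P$, we have $t>\dim P_{\cal T}$. In particular
$t\geq2$. The $\g_1$-module $U$ is $P_1^n$. So, computing $c$ over $\g_1$,
\begin{equation}\label{bound}
c(P_1^n)\leq1+\dim\s'+\dim\h .
\end{equation}
If $l\geq2$, then $\sum_{i=2}^ld_i^2\leq r\sum_{i=2}^ld_i\leq rq$. Hence, for every
$l\geq1$,
\begin{equation}\label{sprime}
\dim\s'\leq rq-1 .
\end{equation}
Recall also from (\ref{t}) that either $\h=0$, or $t\geq4$ and $\dim\h\leq t-1$.

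\medskip
STEP 2. Suppose that $P_1$ is standard. By (\ref{key}),
$d\leq q\dim P_{\cal T}\leq n-q$. Hence $c(P_1^n)=d(n-d)+1$. We claim that
$d(n-d)\geq r(t-1)q$. If $d\geq q$, this holds because $q\leq d\leq n-q$. If $d<q$,
it holds because $n-d>(t-1)q$. Now (\ref{bound}) and (\ref{sprime}) give
$$(t-2)rq+1\leq\dim\h .$$
So $\h\neq0$, and therefore $q=1$ and $\dim\h=t-1$. Then $l=1$, and $|{\cal T}|=1$
by (\ref{t}). Moreover $d(t-d)\leq t-1$ with $2\leq d\leq t-1$, so $d=t-1$.

The invariants of $sl_{t-1}$ on $U=N\otimes\F^{t-1}$ are the polynomial functions
on $\Lambda^{t-1}N\cong N^*$. Hence $c(U)=c(N)$. But $N$ contains $P_{\cal T}$ and
one of its neighbours, so $c(N)\geq2$ by Lemma \ref{dims}(c). This is a
contradiction.

\medskip
STEP 3. Suppose that $P_1$ is not standard, so that $d\geq3$. Equality
$\dim\s'=dq-1$ would force $l=2$, $d_2=d$ and $P_2$ standard. Our numbering
excludes this, so $\dim\s'\leq dq-2$.

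Let $n>d$. By Lemma \ref{dims}(a),
$$c(P_1^n)\geq nd-d(d+1)/2\geq tdq/2 .$$
The right side of (\ref{bound}) is at most $dq-1$ if $\h=0$, and at most $dq+t-2$
otherwise. The first number is less than $tdq/2$ because $t\geq2$. The second is
less than $tdq/2$ because $(t-2)(dq-2)>0$. This contradicts (\ref{bound}).

Let $3\leq n\leq d$. By Lemma \ref{dims}(a), (\ref{bound}) and (\ref{sprime}),
$$n(n-1)/2\leq q^2+\dim\h .$$
If $\h=0$, this fails because $n\geq\max(3,2q)$. If $\h\neq0$, then $t\geq4$, and
it fails because $n(n-1)/2\geq q^2\,t(t-1)/2>q^2+t-1$.

Finally, let $n=2$. Then $t=2$ and $q=1$, so $k=1$ and $U=P\oplus P$. Since
$c(U)\leq1$, we get $c(P)=0$. This contradicts (\ref{key}). \hfill$\Box$

\section{Classification of irreducible admissible triples}

We now decide when $V(u)$ generates $\g$ in Examples \ref{exA} and \ref{exB}. In
the first of them we identify $U^*$ with the submodule
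$V=\{\Phi(\,\cdot\otimes x)~|~x\in U^*\}$ of $K(U)$.

\begin{proposition}\label{genA}
In the notation of Example \ref{exA}, the space $V(u)=\Phi(u\otimes U^*)$
generates the image of $\Phi$ if and only if $(U,\Phi)$ is not degenerate.
\end{proposition}
{\bf Proof.} Let $\a$ be the Lie algebra generated by $V(u)$, and let
$d_i=\dim U_i$. The projection of $V(u)$ to $\g_i$ is
$\varphi_i(E_i\otimes U_i^*)$, where $E_i\subset U_i$ is the image of $u$ viewed as
a map $\bigotimes_{j\neq i}U_j^*\to U_i$. Since $u$ is generic,
$\dim E_i=\min(d_i,\dim U/d_i)$, and $E_i$ has an open orbit in the Grassmannian.
By Lemma \ref{gen}, $\a$ projects onto every $\g_i$ if and only if neither (D1) nor
(D2) holds. Assume this from now on.

If $\a$ projects onto every $\g_i\oplus\g_j$ with $i\neq j$, then $[\a,\a]=\s$. By
(\ref{Phi}), $\a$ is then the image of $\Phi$. Otherwise, after renumbering, the
projection of $\a$ to $\g_1\oplus\g_2$ is the graph of an isomorphism $\sigma$. We
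show that this happens exactly in case (D3).

Let $\psi_i:\g_i\to End\,U_i$ be adjoint to $\varphi_i$ with respect to the Killing
form and the trace form. Since $\sigma$ preserves Killing forms,
$$\psi_1(T)u=\psi_2(\sigma T)u\qquad(T\in\g_1).$$
Write $U=U_1\otimes U_2\otimes Q$, and view $u$ as a map
$Q^*\to Hom(U_2^*,U_1)$. Every $f$ in its image satisfies
$\psi_1(T)f=f\psi_2(\sigma T)^t$. By Lemma \ref{psi} and Schur's lemma, these $f$
are the multiples of one isomorphism. On the other hand, the image has dimension
$\min(\dim Q,d_1d_2)$, since $u$ is generic. Hence $k=2$, the map
$u:U_2^*\to U_1$ is an isomorphism, and
$$\psi_1(\g_1)=u\,\psi_2(\g_2)^t\,u^{-1}.$$
Each space $\psi_i(\g_i)$ is stable under the group of $\g_i$. So this equality
holds for all $u$ in the open orbit. It follows that $\psi_1(\g_1)$ is stable under
$GL(U_1)$, hence equals $sl(U_1)$. Thus $U_1$ and $U_2$ are standard modules of the
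same dimension $d$, and the product is (\ref{mat}).

For this product, the projection of $V(u)$ to $sl_d\oplus sl_d$ is
$\{(ax,-bx)~|~x\in sl_d\}$. It is the graph of an automorphism if and only if
$a+b=0$. In that case it is a proper subalgebra. \hfill$\Box$

\begin{proposition}\label{genB}
In the notation of Example \ref{exB}, the space $V(u)$ generates $\g$ in all cases
of Table 1, and in none of the cases (\ref{omit}).
\end{proposition}
{\bf Proof.} In the first two cases of (\ref{omit}), $x(u)u=0$ by skew-symmetry. In
the last two, $x(u)$ is the matrix product $ux$, and it sends $u$ to
$uxu+ux^tu^t=0$. So $V(u)$ lies in the stabilizer of $u$, which is a proper
subalgebra.

Consider now an entry of Table 1. The set of $w\in U$ for which $V(w)$ generates
$\g$ is open, and it is stable under the group and under scalars. So it is enough
to find one such $w$.

The weight $\lambda$ is a multiple of a fundamental weight. Let $\deg$ be the
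coefficient of the corresponding simple root, and let $\g=\bigoplus_s\g^s$ be the
resulting grading. The $\g^0$-modules $\g^s$ with $s\neq0$ are irreducible, and
$\g^1+\g^{-1}$ generates $\g$.

Let $v_\lambda$ be a highest weight vector of $U$. By (\ref{act}), $V(v_\lambda)$
is stable under $\p=\bigoplus_{s\geq0}\g^s$. It is non-zero, because $V(U)\neq0$.
The module $V$ is generated over the Borel subalgebra by a lowest weight vector
$x_0$, of weight $-\lambda-\alpha$. Hence, by (\ref{act}) again,
\begin{equation}\label{hw}
V(v_\lambda)~\mbox{is the $\p$-submodule of $\g$ generated by the root vector}~
x_0(v_\lambda)\in\g_{-\alpha}.
\end{equation}

If $\deg\alpha>0$, this submodule contains $\g^{-1}$ and $\g^1$, and we take
$w=v_\lambda$. This settles $\alpha=\theta$, and the second entries for
$(sp_{2n},\F^{2n})$, $so_7$, $so_9$, $so_{11}$ and $G_2$.

For $U=S^3\F^2$ and $\dim V=2$ take $w=v_\lambda+v_{-\lambda}$. Comparing weights,
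we see that $V(w)$ contains both root vectors.

In all remaining cases $\deg\alpha=0$ and $\g=\g^{-1}\oplus\g^0\oplus\g^1$. By
(\ref{hw}), $V(v_\lambda)$ contains the simple ideal $\fl$ of $\g^0$ which contains
$\g_{-\alpha}$. Let $\lambda_1,\dots,\lambda_r$ be Weyl conjugates of $\lambda$,
and let $\deg_i$ and $\fl_i$ be the corresponding conjugates of $\deg$ and $\fl$.
Suppose that
\begin{equation}\label{far}
\deg_i(\lambda_i-\lambda_j)\geq2\qquad(i\neq j).
\end{equation}
This condition is symmetric in $i$ and $j$. We claim that for
$w=\sum_iv_{\lambda_i}$ the space $V(w)$ contains every $\fl_i$. Indeed, a weight
vector of $\fl_i$ equals $x(v_{\lambda_i})$ for some weight vector $x\in V$. For
$j\neq i$ the weight of $x(v_{\lambda_j})$ has $\deg_i\leq-2$, so
$x(v_{\lambda_j})=0$. It remains to choose the $\lambda_i$ so that the $\fl_i$
generate $\g$.

Let $\g=sl_n$. The conjugates of $\lambda$ are indexed by the subsets
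$I\subset\{1,\dots,n\}$ of size $1$, $2$, $3$ for $U=S^2\F^n$, $\Lambda^2\F^n$,
$\Lambda^3\F^n$ respectively. The conjugate of $\fl$ is $sl_I$ when
$\alpha=\e_1-\e_3$ and $U=\Lambda^3\F^n$. In the other cases it is $sl_{I^c}$,
where $I^c$ is the complement of $I$. We choose the following subsets:
$$\begin{array}{ll}
S^2\F^n:~\{1\},\{2\}; & \Lambda^2\F^n:~\{1,2\},\{3,4\};\\[2pt]
\Lambda^3\F^6:~\{1,2,3\},\{3,4,5\},\{5,6,1\}; &
\Lambda^3\F^7:~\{1,2,3\},\{3,4,5\},\{5,6,7\};\\[2pt]
\Lambda^3\F^8:~\{1,2,3\},\{3,4,5\},\{5,6,7\},\{7,8,1\}. &
\end{array}$$
Condition (\ref{far}) holds. The relevant sets $I$ or $I^c$ cover $\{1,\dots,n\}$,
and their intersection graph is connected. So the $\fl_i$ generate $sl_n$.

Let $\g$ be $sp_6$, $so_{10}$, $so_{12}$, $so_{14}$, $E_6$ or $E_7$. Then
$\fl=[\g^0,\g^0]$. In each case there is a conjugate $\lambda_2\neq-\lambda$ of
$\lambda_1=\lambda$ with $\deg(\lambda-\lambda_2)=2$. For $sp_6$ take
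$\e_1-\e_2-\e_3$. In the other cases $U$ is minuscule, and any weight at this
level will do. The roots of $\fl_2$ span $\lambda_2^\perp\neq\lambda^\perp$. So
$\fl_2$ meets both $\g^1$ and $\g^{-1}$. These spaces are irreducible over $\fl$,
so $\fl$ and $\fl_2$ generate $\g$. \hfill$\Box$

\section{Proofs of Theorems \ref{01} and \ref{02} and a corollary}

{\bf Proof of Theorem \ref{01}.} A simple Lie algebra is irreducible, and it is
rigid because $R(A)=\F\mu$. For the algebras in (b) and (c), Propositions
\ref{genA} and \ref{genB} show that $V(u)$ generates the image of $\Phi$, resp.\
the simple Lie algebra $\g$. This Lie algebra acts faithfully and irreducibly on
both $U$ and $V$. So $(U,u,V)$ is admissible. By Proposition \ref{J}, the algebra
is rigid and irreducible.

Conversely, let $A$ be irreducible and rigid, and not a Lie algebra. By Theorem
\ref{TKK}, $A=J(U,u,V)$, where $\g=Str(A)$ acts faithfully on $U=R(A)$. By
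Proposition \ref{irr}, $U$ is irreducible. It is prehomogeneous for
$\s=[\g,\g]$, with generic vector $u$.

If $U\cong V^*$ as an $\s$-module, the inclusion $V\subset Hom(U,\g)$ is given by a
map $\Phi$ whose image is $V(U)=\g$. So $A=A(U,\Phi)$, and the pair is not
degenerate by Proposition \ref{genA}.

Otherwise, in the notation of the proof of Proposition \ref{irr},
$U=M_i\otimes W$ lies in $V^*\otimes\g_i$ for some $i$. Then all $L_x$ lie in
$\g_i$, so $\g$ is simple and $A=B(U,V)$. By Theorem \ref{lists}(b), Example
\ref{exB} and Proposition \ref{genB}, $A$ appears in Table 1. \hfill$\Box$

\begin{remark}\em
The uniqueness in Theorem \ref{TKK} also solves the isomorphism problem. The
classes (a), (b), (c) of Theorem \ref{01} are disjoint, and the algebras in Table 1
are pairwise non-isomorphic. For non-degenerate pairs,
$A(U,\Phi)\cong A(U',\Phi')$ if and only if some linear isomorphism $U\to U'$ takes
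$\s$ to $\s'$ and $\Phi$ to a multiple of $\Phi'$.
\end{remark}

\noindent
{\bf Proof of Theorem \ref{02}.} Part (a) follows from Proposition \ref{J} and
Theorem \ref{TKK}. For (b), apply Example \ref{full} with $U=C$, $u=1$, and
$\g\cong C$ the space of multiplication operators. By (\ref{act}), the product on
$V=Hom(C,C)$ is $(x\circ y)(r)=-y(x(1)r)$. So $J(U,u,V)\cong A_C$, and this algebra
is simple and conservative. By Theorem \ref{TKK}, it determines the subspace
$\g\subset End\,U$ up to conjugation. This subspace is an associative subalgebra
isomorphic to $C$. \hfill$\Box$

\begin{corollary}\label{cons}
The finite-dimensional irreducible conservative algebras are the following:
\begin{itemize}
\item[(a)] the simple Lie algebras;
\item[(b)] the algebras $A(U,\Phi)$, with $(U,\Phi)$ not degenerate, for which the
map $U^*\to U$, $x\mapsto\Phi(u\otimes x)u$, is bijective. Such $\Phi$ exist if and
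only if $U$ is regular, and then they form a dense open set;
\item[(c)] four series and two exceptional algebras from Table 1: those with
$\alpha=\theta$ for $(sl_n,\F^n)$ and $(sp_{2n},\F^{2n})$, and both entries for
$(sl_{2m+1},\Lambda^2\F^{2m+1})$ and for the half-spin module of $so_{10}$.
\end{itemize}
\end{corollary}
{\bf Proof.} Lie algebras are conservative. For the other algebras of Theorem
\ref{01}, the module $U$ is irreducible and $V(u)u\neq0$. By Proposition
\ref{J}(b), such an algebra is conservative if and only if $V(u)u=U$.

For $A(U,\Phi)$ this is the bijectivity stated in (b). Let $f(w)$ be the
determinant of $x\mapsto\Phi(w\otimes x)w$. It is a homogeneous invariant
polynomial on $U$, and every $w$ with $f(w)\neq0$ is generic. So if $f(u)\neq0$,
the open orbit is the affine set $\{f\neq0\}$, and $U$ is regular.

Conversely, let $U$ be regular. Then $c(U)=1$, so (D1) and (D2) do not hold. Let
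$\Phi$ be the orthogonal projection of $End\,U$ onto $\g=\s\oplus\F1$ for the trace
form. Then $V(u)=\g_u^\perp$, where $\g_u$ is the stabilizer of $u$. The trace form
is non-degenerate on the reductive algebraic Lie algebra $\g_u$. Hence
$V(u)u=\g u=U$. The condition $f(u)\neq0$ is open in $\Phi$, and (D3) is a proper
closed condition. This proves the assertions in (b).

For $B(U,V)$ the condition $V(u)u=U$ implies $\g u=U$, that is, $c(U)=0$. So $U$
is one of the modules of Theorem \ref{lists}(c). If $\alpha=\theta$, then
$V(v_\lambda)=\g$ by (\ref{hw}). Hence $V(u)=\g$ and $V(u)u=U$. For $sp_{2n}$ and
$\alpha=\e_1+\e_2$ we may take $u=v_\lambda$. Then (\ref{hw}) shows that $V(u)u$ is
orthogonal to $u$, so the algebra is not conservative.

In the two remaining cases, let $\p$ be the parabolic subalgebra whose nilradical
$\n$ is described after Theorem \ref{lists}, and let $U^\n\ni u$ be the subspace
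killed by $\n$. Then $\n U=U^\n$, and $\dim\g/\p=\dim U/U^\n$. The stabilizer
$\g_u$ contains $\n$ and acts irreducibly on $U/U^\n$. Since $\g u=U$, the map
$T\mapsto Tu$ induces a bijection $\g/\p\to U/U^\n$. As $V(u)$ generates $\g$, it
is not contained in $\p$. So the $\g_u$-module $V(u)u$ maps onto $U/U^\n$. It
therefore contains $\n U=U^\n$, and equals $U$. \hfill$\Box$

\end{document}
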